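\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\overline{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The soft modes and effective energies of the Rotating Cubes metamaterial and some other three-dimensional frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}
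\maketitle

\begin{abstract}
The soft modes of a mechanical metamaterial are the deformations on which its homogenized energy vanishes. They are well understood for several planar structures, and it has been asked what replaces the planar theory in three dimensions. We give a complete answer for the analogue of the Rotating Squares metamaterial, a checkerboard of cubes pivoting at their corners. For equal cubes, a deformation is soft exactly when its gradient satisfies $\|F\|\le 1$ and $\|\cof F\|^2\le\det F$. With weak torsional springs at the pivots, the structure behaves within this set as an elastic fluid. The proof averages areas and volumes as well as lengths, using a discrete determinant that becomes a null Lagrangian because of the lattice's geometry. For the perovskite, cristobalite and tridymite frameworks we find the effective energy to leading order at small strain.
\end{abstract}

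\tableofcontents

\section{Introduction}

Our subject is the continuum limit of three-dimensional lattices of stiff blocks that pivot at their corners. For the most basic lattice of this kind, we determine exactly which macroscopic deformations cost no energy.
\medskip

\noindent{\sc Motivation.}
A \emph{mechanism} of such a lattice moves every block rigidly. A \emph{soft mode} is a macroscopic deformation that can be approximated with an average energy tending to zero with the lattice spacing. In the plane, soft modes are typically the solutions of a PDE. They are conformal maps for the Rotating Squares metamaterial \cite{CCHR,GE}, and there are related elliptic and hyperbolic systems for other patterns \cite{CR,Zheng}. Li and Kohn \cite{LK2} proved that the Rotating Squares and Kagome lattices have no soft modes other than the compressive conformal maps.

Much less is known in space. Milton \cite[Section 5]{Milton} lists among his open problems the description of the macroscopic deformations, affine or not, of three-dimensional structures with several modes. Czajkowski and Rocklin \cite[Section IV]{CR} pose the extension of the planar theory of soft modes to three dimensions as an open question.

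The natural test case is the three-dimensional checkerboard, which we call the \emph{Rotating Cubes} metamaterial. Up to rigid motions it has a three-parameter family of explicit mechanisms \cite{Peng}, each of which leaves one direction unstretched. Can the structure be compressed isotropically? Do its soft modes solve a PDE? Is it auxetic in every soft mode, or only along the known mechanisms? We answer these questions by finding all its soft modes.
\medskip

\noindent{\sc Mathematical context.}
We use the definition of \cite{LK1}, in which a deformation is soft if its gradient lies in the zero set of the effective energy density $\W$. This density is an infimum over supercells of every size.

Let $K$ be the set of macroscopic gradients of the explicit mechanisms. By analogy with martensite, one might guess that $\W$ vanishes exactly on the quasiconvex hull of $K$. However, a lattice can also form patterns on the scale of its own blocks, which that hull does not see. We shall find that the guess is right for Rotating Cubes. It is wrong for the perovskite framework, which has a family of mechanisms with the very same set $K$.
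\medskip

\noindent{\sc Main ideas and results.}
Our starting point is the key idea of Li and Kohn \cite{LK2}. They write the macroscopic gradient as an average of deformed edge vectors along straight lines of springs. Relations that hold on each rigid block then pass to the average, by linearity or by Jensen's inequality. No classification of mechanisms is needed, and the argument tolerates a small amount of energy.

In three dimensions, averaging edge vectors shows only that $F$ lies in the convex hull of $SO(3)$. That is not sharp for Rotating Cubes. We therefore average areas and volumes too. The argument has two components.
\begin{itemize}
\item Three straight lines of edges cross at each node. For a mechanism, the centered differences along these lines form a matrix $M$ that is a weighted mean of the rotations of the two cubes meeting there. Such a matrix satisfies $\|M\|=1$ and $\|\cof M\|^2=\det M$, where $\|\cdot\|$ is the operator norm.
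\item The averages of $M$, $\cof M$ and $\det M$ are $F$, $\cof F$ and $\det F$. The last identity is false for centered differences in general. It holds here because every hole has two opposite rigid faces. To make it stable, we bound the volume enclosed by a periodic surface in terms of a single mixed derivative (Lemma \ref{lem:volume}).
\end{itemize}
Jensen's inequality now gives $\|F\|\le1$ and $\|\cof F\|^2\le \det F$. For equal cubes, laminates show that there is no further restriction; for unequal cubes there is also a lower bound on $\det F$ (Theorem \ref{thm:main}). When $\det F>0$, the condition for equal cubes reads
\begin{equation}\label{eq:intro}
\lambda_1\lambda_2\le\lambda_3,
\end{equation}
where $\lambda_1\ge\lambda_2\ge\lambda_3$ are the principal stretches. This has three consequences.
\begin{enumerate}
\item[(1)] The structure is auxetic in a strong sense. If its most compressed direction shrinks by a factor $\lambda_3$, the transverse area shrinks by at least that factor.
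\item[(2)] The soft gradients form a set with nonempty interior, so the soft modes obey an inequality and no PDE. The same two inequalities, read in the plane, describe the compressive conformal maps.
\item[(3)] With stiff cubes and weak torsional springs, the effective energy on this set is an explicit function of $\det F$ alone (Theorem \ref{thm:hinge}).
\end{enumerate}
Theorem \ref{thm:crystal} treats a class of frameworks that includes ideal perovskite, cristobalite and tridymite. For these we obtain the exact small-strain limit of the energy, and for perovskite an exact formula at all diagonal gradients. We do not determine their full soft sets at finite strain. As in \cite{LK1,LK2}, our models do not forbid distinct blocks to overlap.
\medskip

\noindent{\sc Related literature.}
\begin{itemize}
\item Auxetic structures of pivoting cubes or cuboids are studied in \cite{AHL,AG}. Rotating Cubes is the cubic, isotropically separated case of the design recipe of Peng, Rahman, Celli and Plucinsky \cite{Peng}, who found the three-parameter mechanism and its macroscopic gradient. These papers do not bound the effective energy from below. A planar checkerboard composite with unequal squares is homogenized in \cite{DEK}.
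\item The use of minors to bound energies is classical \cite{Ball}. Our laminates are those that DeSimone and Dolzmann \cite{DD} used for nematic elastomers. Lemma \ref{lem:volume} is in the spirit of compensated compactness \cite{CLMS}, and the truncation in Appendix \ref{app:trunc} is a lattice version of a standard tool \cite{AF,FJM}.
\item Tilting of rigid polyhedra in crystals has mostly been studied for prescribed small supercells; see \cite{Glazer,HS} for perovskite and \cite{BS,CV} for silica. Our bounds hold for all supercells. The frameworks of Section \ref{sec:other} are close to the standard realizations of Kotani and Sunada \cite{KS}.
\end{itemize}

\section{Problem setup and main results}

We write $|F|$ for the Frobenius norm, which is used to measure distances, and $\|F\|$ for the operator norm. The principal stretches of $F$ are $\lambda_1\ge\lambda_2\ge\lambda_3\ge0$, so that $\|F\|=\lambda_1$ and $\|\cof F\|=\lambda_1\lambda_2$. The determinant of the matrix with columns $a,b,c$ is $[a,b,c]$.

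\subsection{The Rotating Cubes metamaterial}

Fix $\rho\in(0,1)$ and put $\delta=|2\rho-1|$. The nodes are labeled by $n\in\Z^3$. The reference position of node $n$ is
\[
X(n)=(\xi(n_1),\xi(n_2),\xi(n_3)),\qquad \xi(2j)=2j,\quad \xi(2j+1)=2j+2\rho .
\]
The \emph{solids} are the sets of nodes $y+\{0,1\}^3$ with $y_1\equiv y_2\equiv y_3 \pmod 2$. We call a solid even or odd according to this common parity. Even solids are cubes of side $2\rho$ and odd solids are cubes of side $2(1-\rho)$. The other boxes of the grid are holes. Every node is a corner of exactly one even and one odd solid, and the structure is periodic under $2\Z^3$. The case of equal cubes is $\rho=1/2$, $\delta=0$.

For any $R,R'\in SO(3)$, define
\begin{equation}\label{eq:mech}
u(n)=\sum_{i=1}^3 w_i(n_i),\qquad
w_i(j+1)-w_i(j)=\begin{cases}2\rho\, Re_i,& j\text{ even},\\ 2(1-\rho)R'e_i,& j\text{ odd}.\end{cases}
\end{equation}
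This deformation rotates the even solids by $R$ and the odd ones by $R'$. Its macroscopic gradient belongs to
\[
K_\rho=\{\rho R+(1-\rho)R' : R,R'\in SO(3)\}.
\]

\subsection{Frameworks and their energies}

More generally, a \emph{framework} consists of a set of nodes in $\R^3$ and a family $\mathcal B$ of finite sets of nodes, called solids, such that each node lies in exactly two solids. Both families are invariant under a lattice $\Lambda$ with unit cell $U$, and both are finite modulo $\Lambda$. We assume that each solid $b$, with barycenter $c_b$, has isotropic inertia:
\[
\sum_{x\in b}(x-c_b)\otimes(x-c_b)=\mu_b I,\qquad \mu_b>0 .
\]
This holds for cubes and for regular tetrahedra and octahedra. We set $\mu=|U|^{-1}\sum_{b\in\mathcal B/\Lambda}\mu_b$.

A deformation $u$ assigns a point of $\R^3$ to each node. Its \emph{misfit} and its least-squares gradient on $b$ are
\[
m_b(u)=\min_{R\in SO(3),\,t\in\R^3}\ \sum_{x\in b}|u(x)-Rx-t|^2,\qquad
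G_b(u)=\frac1{\mu_b}\sum_{x\in b}u(x)\otimes(x-c_b).
\]
Let $R_b$ be a minimizing rotation. The components of $(x-c_b)/\sqrt{\mu_b}$ are orthonormal functions on $b$, so Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\mu_b\,|G_b(u)-R_b|^2\le m_b(u).
\end{equation}

The elastic energy of a solid can be any function $E_b$ of the values of $u$ on $b$ that is periodic in $b$, is unchanged when a constant is added to $u$, and satisfies
\begin{equation}\label{eq:comp}
C^{-1}m_b\le E_b\le C\,m_b .
\end{equation}
The main example joins all pairs of nodes of $b$ by Hookean springs and, following \cite{LK1}, penalizes reversal of orientation:
\begin{equation}\label{eq:springs}
E_b(u)=\sum_{\{x,x'\}\subset b}\big(|u(x)-u(x')|-|x-x'|\big)^2+\frac1\eta\,\mathbf 1_{\{\det G_b(u)\le0\}} .
\end{equation}
Appendix \ref{app:springs} checks \eqref{eq:comp} for this energy, for every $\eta>0$.

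\subsection{The effective energy}

We say that $u$ has \emph{macroscopic gradient} $F$ if $u(x)=Fx+\psi(x)$, where $\psi$ is $k\Lambda$-periodic for some $k\ge1$. The effective energy density is
\begin{equation}\label{eq:cell}
\W(F)=\inf_{k}\ \inf_{\psi}\ \frac1{k^3|U|}\sum_{b\in\mathcal B/k\Lambda}E_b(Fx+\psi).
\end{equation}
In the special case $E_b=m_b$, we write $\E(u)$ for the quantity being minimized and $\W_0$ for the infimum. By \eqref{eq:comp}, $C^{-1}\W_0\le\W\le C\W_0$. Here and below, $C$ may depend on the framework and on the energy, but never on $k$, $u$ or $F$.

Formula \eqref{eq:cell} is justified by the following result, which holds in any dimension.

\begin{theorem}[{\cite[Theorem 2.11 and Lemma 2.16]{LK1}}]\label{thm:LK}
Consider a periodic lattice with a periodic triangulation, used to identify deformations with piecewise affine maps. Let the cell energy $E(u,U)$ be nonnegative and translation-invariant, with
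\[
C^{-1}\|\nabla u\|^2_{L^2(U)}-C\le E(u,U)\le C\big(1+\|\nabla u\|^2_{L^2(U')}\big)
\]
for a finite union of cells $U'$. Let $\Omega$ be a bounded Lipschitz domain. Sum the elastically scaled energies of the $\epsilon$-scale cells in $\Omega$, omitting a boundary layer of width $O(\epsilon)$. As $\epsilon\to0$ these functionals $\Gamma$-converge, for the weak topology of $H^1(\Omega)$, to $\int_\Omega\W(\nabla u)\,dx$, where $\W$ is given by the periodic cell formula.
\end{theorem}

For Rotating Cubes take $U=[0,2]^3$, and divide each box of the grid into six tetrahedra in the standard way. Let $E(u,U)$ be one eighth of the total energy of the sixteen solids that meet $U$. Every grid edge in $U$ is an edge of one of them, so the hypotheses hold, and the cell formula is \eqref{eq:cell}. A \emph{soft mode} is a map $u\in H^1(\Omega;\R^3)$ with $\int_\Omega \W(\nabla u)\,dx=0$.

\subsection{Main results}

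Define the compact set
\[
S_\delta=\big\{F\in\R^{3\times3}:\ \|F\|\le1,\ \ \|\cof F\|^2\le\det F,\ \ \det F\ge\delta^2\big\},
\]
and a function that vanishes exactly on it:
\[
\Phi(F)=(\|F\|-1)_++\min\big\{1,\ (\|\cof F\|^2-\det F)_++(\delta^2-\det F)_+\big\}.
\]

\begin{theorem}\label{thm:main}
The effective energy density of the Rotating Cubes metamaterial satisfies
\begin{equation}\label{eq:main}
C^{-1}\Phi(F)^2\le\W(F)\le C\dist^2(F,S_\delta)\qquad\text{for all }F\in\R^{3\times3}.
\end{equation}
In particular, $\W(F)=0$ if and only if $F\in S_\delta$. If $\rho\ne1/2$, then $\W$ is comparable to $\dist^2(\cdot,S_\delta)$ on all of $\R^{3\times3}$. If $\rho=1/2$, the two are comparable on $\{\det F\ge t\}$ for each $t>0$.
\end{theorem}

\begin{corollary}
The soft modes of the Rotating Cubes metamaterial are the maps with $\nabla u\in S_\delta$ almost everywhere. They include every map whose gradient is uniformly close enough to $cI$, where $\delta^{2/3}<c<1$. For equal cubes, if $f$ is any Lipschitz map with $\det\nabla f\ge t>0$ almost everywhere, then $sf$ is a soft mode for all small $s>0$.
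\end{corollary}

\begin{proof}
The first statement follows from Theorems \ref{thm:LK} and \ref{thm:main}. At $cI$ the three inequalities defining $S_\delta$ are strict. Finally, $\|\cof(s\nabla f)\|^2=O(s^4)$, while $\det(s\nabla f)\ge s^3t$.
\end{proof}

Next we add torsional springs. If the two cubes at node $n$ move rigidly, by rotations $R$ and $R'$, their \emph{hinge angle} $\theta\in[0,\pi]$ is the angle of the rotation $R^TR'$. Thus $\cos\theta=(\tr(R^TR')-1)/2$. For a general deformation, let $b,b'$ be the solids at $n$, and let $s(n)$ be the point of $[-1,1]$ nearest to $(\tr(G_b^TG_{b'})-1)/2$. Given $h:[-1,1]\to[0,\infty)$ and $\kappa\ge1$, let $\W^{\kappa}$ be given by the cell formula for the energy
\[
\kappa\sum_b E_b(u)+\sum_n h(s(n)).
\]

\begin{theorem}\label{thm:hinge}
If $h$ is continuous and convex, then for the Rotating Cubes metamaterial
\[
\lim_{\kappa\to\infty}\W^\kappa(F)=
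\begin{cases}
h\Big(1-\dfrac{1-\det F}{2\rho(1-\rho)}\Big),&F\in S_\delta,\\[2mm]
+\infty,&F\notin S_\delta .
\end{cases}
\]
\end{theorem}

A Hookean torsional spring has energy $\theta^2$. This corresponds to $h=\arccos^2$, which is convex since its derivative $-2\theta/\sin\theta$ increases with $\cos\theta$. For equal cubes the limit on $S_0$ is then $\arccos^2(2\det F-1)$. In the interior of $S_\delta$ the structure therefore resists changes of volume but not changes of shape. This is a finite-strain form of the pentamode behavior introduced in \cite{MC}.

Our last result concerns other frameworks. Call a framework \emph{balanced} if its solids can be colored periodically with two colors, so that each node belongs to one solid of each color and is the midpoint of their barycenters. Let
\[
\HH=\operatorname{conv}SO(3),\qquad
\mathcal C=\{e=e^T:\ 2e-(\tr e)I\text{ is positive semidefinite}\}.
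\]
A strain lies in $\mathcal C$ exactly when its three principal compressions satisfy the triangle inequalities.

\begin{theorem}\label{thm:crystal}
For every balanced framework:
\begin{enumerate}
\item[(a)] $\mu\dist^2(F,\HH)\le\W_0(F)\le\mu\dist^2(F,S_0)$ for all $F$.
\item[(b)] $\lim_{t\downarrow0}t^{-2}\,\W_0(I+te)=\mu\dist^2(e,\mathcal C)$ for every symmetric $e$.
\end{enumerate}
For the perovskite framework, in addition:
\begin{enumerate}
\item[(c)] $\W_0(F)=\mu\dist^2(F,\HH)$ for every diagonal $F$. The principal stretches of the matrices with $\W(F)=0$ and $\det F\ge0$ are exactly the ordered triples with $\lambda_1+\lambda_2-\lambda_3\le1$.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:hinge} are proved in Section \ref{sec:bounds}, and Theorem \ref{thm:crystal} in Section \ref{sec:other}.

\section{A geometric argument: the macroscopic effect of a periodic mechanism}\label{sec:geo}

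This section shows the method in its simplest setting, where the energy is exactly zero.

\begin{proposition}\label{prop:mech}
If a deformation of the Rotating Cubes metamaterial has macroscopic gradient $F$ and moves every solid rigidly, then $F\in S_\delta$.
\end{proposition}

\begin{remark}
Such a deformation need not have the form \eqref{eq:mech}. Let $\rho=1/2$, identify $\R^3$ with $\mathbb C\times\R$, and take any sequence $P_j\in\mathbb C$ with $|P_{j+1}-P_j|=\sqrt2$. Let the vertical component of $u(n)$ be $n_3\bmod 2$. Let the horizontal component be $P_j$ when $n_1+n_2=2j$, and
\[
\tfrac12(P_j+P_{j+1})+(-1)^{n_1}\tfrac i2(P_{j+1}-P_j)\qquad\text{when }n_1+n_2=2j+1 .
\]
Every solid then moves by a proper rigid motion. So there are (self-overlapping) mechanisms of arbitrarily large period. The proof below does not need to know about them.
\end{remark}

The lemmas of this section will be used again, so \emph{they do not assume that $u$ is a mechanism}. We regard $u$ as a function on $\Z^3$. Since $X(n)-n$ is periodic, $u$ has macroscopic gradient $F$ exactly when $u(n)-Fn$ is $N$-periodic in each variable for some even $N$. Brackets $\av{\cdot}$ denote the mean over a period, for functions on the lattice or on the continuum. We put
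\[
\Delta_iu(n)=u(n+e_i)-u(n),\qquad D_iu(n)=\tfrac12\big(u(n+e_i)-u(n-e_i)\big),\qquad Tu=\Delta_1\Delta_2\Delta_3u .
\]
The matrices with columns $\Delta_iu$ and $D_iu$ are $\Delta u$ and $Du$.

\subsection{The geometry at a node}

\begin{lemma}\label{lem:K}
Let $M=\rho R+(1-\rho)R'$, where $R,R'\in SO(3)$ and $R^TR'$ has angle $\theta$. Then $M$ has principal stretches $(1,c,c)$, and
\begin{equation}\label{eq:K}
\|\cof M\|^2=\det M=c^2=1-2\rho(1-\rho)(1-\cos\theta)\in[\delta^2,1].
\end{equation}
Conversely, $K_\rho$ contains every matrix with nonnegative determinant and principal stretches $(1,c,c)$, $\delta\le c\le1$.
\end{lemma}

\begin{proof}
The matrix $R^TM$ fixes the axis of $R^TR'$. On the orthogonal plane it acts as multiplication by the complex number $\rho+(1-\rho)e^{i\theta}$, whose modulus is $c$. This gives \eqref{eq:K}. The converse follows from the singular value decomposition, because $c$ takes every value in $[\delta,1]$ and $K_\rho$ is invariant under left and right multiplication by $SO(3)$.
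\end{proof}

Given $u$, choose the minimizing rotations $R_b$ periodically. If $b$ and $b'$ are the even and odd solids at $n$, set
\begin{equation}\label{eq:M}
M(n)=\rho R_b+(1-\rho)R_{b'}\in K_\rho .
\end{equation}

\begin{lemma}\label{lem:local}
Each edge $\{n,n+e_i\}$ belongs to exactly one solid $b$. If $\ell_b$ is the side length of $b$, then
\begin{equation}\label{eq:edge}
|\Delta_iu(n)-\ell_bR_be_i|\le\sqrt{2m_b(u)} .
\end{equation}
Moreover, every $u$ with a macroscopic gradient satisfies
\begin{equation}\label{eq:local}
\av{|Du-M|^2}+\av{|Tu|^2}\le C\E(u).
\end{equation}
\end{lemma}

\begin{proof}
The solid $y+\{0,1\}^3$ contains the edge when $y_i=n_i$ and $y_j\in\{n_j-1,n_j\}$ for $j\ne i$. Exactly one such $y$ has entries of equal parity. Inequality \eqref{eq:edge} follows from the definition of $m_b$.

The solid just found has the parity of $n_i$. So of the two edges at $n$ in direction $e_i$, one belongs to the even solid at $n$ and the other to the odd one. Averaging the two instances of \eqref{eq:edge} gives $|Du(n)-M(n)|^2\le C(m_b+m_{b'})$.

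Two of the three entries of $n$, say $n_i$ and $n_j$, have the same parity. If $r$ is the third index, then
\[
Tu(n)=\Delta_i\Delta_ju(n+e_r)-\Delta_i\Delta_ju(n).
\]
Each term on the right involves the four corners of a face of some solid $b$. It vanishes for a rigid motion, so its length is at most $2\sqrt{m_b}$. Each solid is used a bounded number of times in these estimates, and \eqref{eq:local} follows by summation.
\end{proof}

\subsection{Averages of lengths, areas and volumes}

\begin{lemma}\label{lem:minors}
If $u$ has macroscopic gradient $F$, then $\av{Du}=F$ and $\av{\cof Du}=\cof F$.
\end{lemma}

\begin{proof}
Write $u=Fn+\psi$. Summing along lattice lines gives $\av{D_i\psi}=0$. The columns of $\cof Du$ are cross products $D_iu\times D_ju$, so it remains to show that $\av{D_i\psi\times D_j\psi}=0$. This quantity is antisymmetric in $i,j$. Summation by parts turns it into $-\av{\psi\times D_iD_j\psi}$, which is symmetric in $i,j$.
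\end{proof}

There is no such identity for the determinant. For example, the periodic map
\[
u(n)=\big(\sin\tfrac\pi2(n_1+n_3),\ \sin\tfrac\pi2(n_2+n_3),\ \sin\tfrac\pi2(n_1+n_2+2n_3)\big)
\]
has $F=0$ and $\av{\det Du}=-1/2$. We now identify the defect.

Let $\tilde u$ be the continuous interpolant of $u$ that is trilinear on each unit cube of $\Z^3$. For a cyclic permutation $(r,i,j)$ of $(1,2,3)$, define
\[
V_r(u)=\big\langle[\partial_r\tilde u,\ \partial_i\partial_r\tilde u,\ \partial_j\partial_r\tilde u]\big\rangle .
\]
On each slab $\{l<y_r<l+1\}$, $l\in\Z$, the function $f=\partial_r\tilde u$ depends only on $(y_i,y_j)$. It is the bilinear interpolant of $\Delta_ru$. Hence it is periodic and Lipschitz, and its distributional derivative $\partial_i\partial_jf$ is the piecewise constant function with values $Tu$.

\begin{lemma}\label{lem:det}
If $u$ has macroscopic gradient $F$ and $|\Delta u|\le L$ everywhere, then
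\[
\Big|\av{\det Du}-\det F-\frac16\sum_{r=1}^3V_r(u)\Big|\le CL^2\av{|Tu|}.
\]
\end{lemma}

\begin{proof}
Fix a unit cube and use coordinates $y\in[-\frac12,\frac12]^3$ centered in it. There $\tilde u=p+\tau y_1y_2y_3$, where $\tau$ is the value of $Tu$ for this cube and
\[
p=p_0+\sum_ig_iy_i+\sum_{i<j}h_{ij}y_iy_j .
\]
Put $h_{ji}=h_{ij}$. The vectors $g_i$, $h_{ij}$ and $\tau$ are bounded by $CL$. So replacing $\tilde u$ by $p$ changes each determinant below by at most $CL^2|\tau|$. We have
\[
\det\nabla p=[\,g_1+h_{12}y_2+h_{13}y_3,\ \ g_2+h_{12}y_1+h_{23}y_3,\ \ g_3+h_{13}y_1+h_{23}y_2\,].
\]
The part of this cubic polynomial that is even in each variable is
\[
[g_1,g_2,g_3]+\sum_r\sigma_ry_r^2,\qquad
\sigma_r=[g_r,h_{ri},h_{rj}]=[\partial_rp,\partial_i\partial_rp,\partial_j\partial_rp],
\]
with $(r,i,j)$ cyclic. The mean of $y_r^2$ is $1/4$ over the eight corners and $1/12$ over the cube. Therefore the corner mean of $\det\nabla p$ exceeds its volume mean by $\frac16\sum_r\sigma_r$.

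Now average over the cubes in a period. The volume means of $\det\nabla\tilde u$ average to $\det F$, since $\tilde u-Fy$ is periodic and Lipschitz. At a corner $n$ of a cube, the columns of $\nabla\tilde u$ are one-sided differences of $u$ at $n$. The eight cubes around $n$ give all eight choices of sides. By multilinearity, the mean of these eight determinants is $\det Du(n)$. Hence the corner means average to $\av{\det Du}$.
\end{proof}

\subsection{The proof of Proposition \ref{prop:mech}}

Since $\E(u)=0$, Lemma \ref{lem:local} gives $Du=M$ and $Tu=0$. On each slab, $f=\partial_r\tilde u$ therefore has the form $\alpha(y_i)+\beta(y_j)$ with $\alpha$ and $\beta$ periodic. Then
\[
[f,\partial_if,\partial_jf]=[\alpha,\alpha',\beta']+[\beta,\alpha',\beta'] .
\]
The first term has mean zero in $y_j$ and the second has mean zero in $y_i$. So $V_r(u)=0$, and Lemmas \ref{lem:minors} and \ref{lem:det} give
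\[
\av M=F,\qquad\av{\cof M}=\cof F,\qquad\av{\det M}=\det F .
\]
By Jensen's inequality and Lemma \ref{lem:K}, we have $\|F\|\le1$, $\det F\ge\delta^2$, and
\[
\|\cof F\|^2\le\av{\|\cof M\|^2}=\av{\det M}=\det F .
\]
Thus $F\in S_\delta$.\qed

\section{Bounds for the effective energy density}\label{sec:bounds}

Theorems \ref{thm:main} and \ref{thm:hinge} rest on two propositions. The first is a stable form of the three averaging identities.

\begin{proposition}\label{prop:stable}
Let $u$ be a deformation of the Rotating Cubes metamaterial with macroscopic gradient $F$, and let $M$ be given by \eqref{eq:M}. Then $|\av M-F|\le C\sqrt{\E(u)}$. If $\|F\|\le2$, then also
\[
|\av{\cof M}-\cof F|+|\av{\det M}-\det F|\le C\sqrt{\E(u)} .
\]
\end{proposition}

The second says that all of $S_\delta$ can be reached from $K_\rho$ without changing the volume.

\begin{proposition}\label{prop:lam}
If $w:\R^{3\times3}\to\R$ is rank-one convex and $F\in S_\delta$, then
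\[
w(F)\le\sup\{w(M):\ M\in K_\rho,\ \det M=\det F\}.
\]
\end{proposition}

\subsection{The volume defect}

Lemma \ref{lem:det} leaves us to control $V_r$. The energy bounds only the mixed derivative of $f=\partial_r\tilde u$, and the first derivatives of $f$ need not be small. The next lemma shows that this is enough. Subscripts on $f$ denote partial derivatives, and $\|g\|_2=\av{|g|^2}^{1/2}$.

\begin{lemma}\label{lem:volume}
Let $f:\R^2\to\R^3$ be Lipschitz and periodic in each variable, with $f_{12}\in L^2_{\rm loc}$. Then
\[
\big|\av{[f,f_1,f_2]}\big|\le3\,\|f\|_\infty\,\|f\|_2\,\|f_{12}\|_2 .
\]
\end{lemma}

\begin{proof}
By mollification we may assume that $f$ is smooth. Let $g=g(t)$ solve the heat equation in the first variable only, $\partial_tg=g_{11}$, with $g(0)=f$. Put $V(t)=\av{[g,g_1,g_2]}$. As $t\to\infty$, $g_1\to0$ uniformly while $g$ and $g_2$ stay bounded. So $V(t)\to0$.

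Differentiate $V$ and integrate by parts in the two terms containing $\partial_tg_1$ and $\partial_tg_2$. The terms with $g_{12}$ cancel, leaving $V'=3\av{[g_{11},g_1,g_2]}$. Integrating by parts in the second variable gives
\[
\av{[g_{11},g_1,g_2]}=-\av{[g_{112},g_1,g]}-\av{[g_{11},g_{12},g]},
\]
and integrating by parts in the first variable gives
\[
\av{[g_{11},g_{12},g]}=-\av{[g_1,g_{112},g]}-\av{[g_1,g_{12},g_1]}=\av{[g_{112},g_1,g]} .
\]
Hence $V'=-6\av{[g_{112},g_1,g]}$. The maximum principle gives $\|g\|_\infty\le\|f\|_\infty$. The energy identity for the heat equation, applied to $g$ and to $g_{12}$, gives
\[
\int_0^\infty\|g_1\|_2^2\,dt\le\tfrac12\|f\|_2^2,\qquad
\int_0^\infty\|g_{112}\|_2^2\,dt\le\tfrac12\|f_{12}\|_2^2 .
\]
The lemma follows from $|V(0)|\le\int_0^\infty|V'|\,dt$ and the Cauchy--Schwarz inequality.
\end{proof}

Suppose that $v$ has macroscopic gradient $F$ and $|\Delta v|\le L$. Applying Lemma \ref{lem:volume} on each slab and averaging over the slabs, we get $|V_r(v)|\le3L^2\av{|Tv|^2}^{1/2}$. With Lemma \ref{lem:det}, this yields
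\begin{equation}\label{eq:detstable}
|\av{\det Dv}-\det F|\le CL^2\av{|Tv|^2}^{1/2}.
\end{equation}
The constant does not depend on the period.

\subsection{The lower bound}

The energy grows quadratically while the determinant is cubic, so we must remove large differences before using \eqref{eq:detstable}. The following standard tool is proved in Appendix \ref{app:trunc}.

\begin{lemma}\label{lem:trunc}
Let $A>0$ and let $\psi:\Z^3\to\R^3$ be $N$-periodic. There is an $N$-periodic $\psi'$ with
\[
|\Delta\psi'|\le CA,\qquad
\av{|\Delta\psi-\Delta\psi'|^2}\le C\big\langle|\Delta\psi|^2\,\mathbf 1_{\{|\Delta\psi|>A\}}\big\rangle,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
The first estimate follows from $\av{Du}=F$ and \eqref{eq:local}. Now let $\|F\|\le2$ and write $u=Fn+\psi$. By \eqref{eq:edge}, $|\Delta_i\psi|\le4+\sqrt{2m_b}$ on an edge of the solid $b$. Hence $|\Delta\psi|\le7+q$, where $q\ge0$ and $\av{q^2}\le C\E(u)$. Wherever $|\Delta\psi|>14$, we have $|\Delta\psi|\le2q$.

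Apply Lemma \ref{lem:trunc} with $A=14$, and put $v=Fn+\psi'$. Then $|\Delta v|\le C$ and $\av{|\Delta v-\Delta u|^2}\le C\E(u)$. Both $D$ and $T$ are finite combinations of translates of the $\Delta_i$, so \eqref{eq:local} gives
\[
\av{|Dv-M|^2}+\av{|Tv|^2}\le C\E(u).
\]
Since $Dv$ and $M$ are bounded, their cofactors and determinants differ by at most $C|Dv-M|$. The conclusion follows from Lemma \ref{lem:minors} and \eqref{eq:detstable}, applied to $v$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:main}]
Let $u$ have macroscopic gradient $F$, and put $\varepsilon=\sqrt{\E(u)}$. It suffices to show that $\Phi(F)\le C\varepsilon$. Since $\|M\|=1$, Proposition \ref{prop:stable} gives $\|F\|\le1+C\varepsilon$. This settles the case $\|F\|>2$, in which $\Phi(F)\le2(\|F\|-1)$.

If $\|F\|\le2$, then $\cof F$ and $\av{\cof M}$ are bounded. By Proposition \ref{prop:stable}, Jensen's inequality and \eqref{eq:K},
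\[
\|\cof F\|^2\le\|\av{\cof M}\|^2+C\varepsilon\le\av{\det M}+C\varepsilon\le\det F+C\varepsilon .
\]
Likewise $\det F\ge\av{\det M}-C\varepsilon\ge\delta^2-C\varepsilon$.
\end{proof}

\subsection{The upper bound}

We first record two properties of the cell formula that hold for every framework.

\begin{lemma}\label{lem:general}
The densities $\W$, $\W_0$ and, for Rotating Cubes, $\W^\kappa$ are rank-one convex. Moreover,
\begin{equation}\label{eq:lip}
\sqrt{\W_0(F+H)}\le\sqrt{\W_0(F)}+\sqrt\mu\,|H|\qquad\text{for all }F,H .
\end{equation}
\end{lemma}

\begin{proof}
The triangle inequality gives $\sqrt{m_b(u+Hx)}\le\sqrt{m_b(u)}+\sqrt{\mu_b}\,|H|$. Minkowski's inequality then gives \eqref{eq:lip}.

Each of our energies is a periodic sum of nonnegative terms. Each term depends on finitely many differences $u(x)-u(x')$ and grows at most quadratically in them. Let $F=tF_1+(1-t)F_2$, where $F_1-F_2=a\otimes\nu$, $|\nu|=1$ and $0<t<1$. Take competitors $\psi_1,\psi_2$ for $F_1,F_2$, with a common period. Let $\zeta$ be a continuous $1$-periodic function with slope $1-t$ on $[0,t)$ and slope $-t$ on $[t,1)$. For $\ell\ge1$, put
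\[
\psi(x)=\ell\,\zeta(\nu\cdot x/\ell)\,a+\psi_j(x),
\]
with $j=1$ in the layers where the slope is $1-t$ and $j=2$ in the others. In a layer of type $j$, the map $Fx+\psi$ equals $F_jx+\psi_j$ plus a constant. Restrict $\psi$ to a half-open cell $kU$ and extend it periodically.

The energy terms that straddle the boundary of $kU$ form a fraction $O(1/k)$ of the total, and each is $O(\ell^2)$. Among the rest, those that straddle two layers form a fraction $O(1/\ell)$ for large $k$, and they are bounded independently of $\ell$. Letting $k\to\infty$ and then $\ell\to\infty$, the average energy tends to $t$ times that of $F_1x+\psi_1$ plus $1-t$ times that of $F_2x+\psi_2$. Taking the infimum over $\psi_1$ and $\psi_2$ proves rank-one convexity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lam}]
If $\det F=0$, then $\delta=0$ and $\cof F=0$. So $F=t\,a\otimes b$ with $|a|=|b|=1$ and $0\le t\le1$. This lies between the rank-one connected matrices $\pm a\otimes b$, which belong to $K_\rho$ by Lemma \ref{lem:K} and have determinant zero.

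For $\det F>0$ we follow \cite{DD}. Suppose that $\gamma>0$, $0<\beta'\le\alpha,\beta\le\alpha'$, and $\alpha\beta=\alpha'\beta'$. Put $s^2=(\alpha'-\beta')^2-(\alpha-\beta)^2\ge0$. The two matrices
\[
\diag(\alpha,\beta,\gamma)\pm s\,e_1\otimes e_2
\]
have principal stretches $\alpha',\beta',\gamma$, as one sees from the determinant and the norm of the upper $2\times2$ block. Multiply on the left and right by rotations. We conclude that any matrix with positive determinant and stretches $\alpha,\beta,\gamma$ is the midpoint of two rank-one connected matrices with the same determinant and with stretches $\alpha',\beta',\gamma$.

Put $c=\sqrt{\det F}\in[\delta,1]$. Since $F\in S_\delta$, we have $\lambda_1\lambda_2\le\lambda_3$, and hence $c\le\lambda_3\le\lambda_2\le1$. We may therefore split twice, listing the stretches without regard to order:
\[
(\lambda_1,\lambda_3,\lambda_2)\ \longrightarrow\ (c/\lambda_2,\ c,\ \lambda_2)\ \longrightarrow\ (1,\ c,\ c).
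\]
The first step acts on the first two entries, and the second step on the first and third. The four resulting matrices lie in $K_\rho$ by Lemma \ref{lem:K}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:main}]
The mechanisms \eqref{eq:mech} show that $\W_0=0$ on $K_\rho$. By Lemma \ref{lem:general} and Proposition \ref{prop:lam}, $\W_0=0$ on $S_\delta$. Now \eqref{eq:lip} gives the upper bound in \eqref{eq:main}.

For the last two assertions, we show that $\dist(F,S_\delta)\le C_t\Phi(F)$ whenever $\det F\ge t>0$. This is clear if $\Phi(F)\ge1$, so assume $\Phi(F)<1$. Then all the $\lambda_i$ lie in $[t/4,2]$, and
\[
\lambda_1-1\le\Phi(F),\qquad\lambda_1\lambda_2-\lambda_3\le C_t\Phi(F),\qquad\delta^2-\det F\le\Phi(F).
\]
Put $\lambda_i'=\min\{\lambda_i,1\}$ for $i=1,2$, and $\lambda_3'=\max\{\min\{\lambda_3,1\},\lambda_1'\lambda_2'\}$. These numbers are within $C_t\Phi(F)$ of the $\lambda_i$, and
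\[
1\ge\lambda_1'\ge\lambda_2'\ge\lambda_3'\ge\lambda_1'\lambda_2' .
\]
If their product $d$ is at least $\delta^2$, we are done. Otherwise, raise each of them to the power $\log\delta^2/\log d\in(0,1)$. This preserves the displayed inequalities and makes the product equal to $\delta^2$. Each logarithm increases, and the total increase is $\log(\delta^2/d)\le C_t\Phi(F)$. The claim follows.

If $\delta>0$, take $t=\delta^2/2$. When $\det F<t$ we have $\Phi(F)\ge(\|F\|-1)_++t$, so $\dist(F,S_\delta)\le C\Phi(F)$ in this case too.
\end{proof}

\subsection{Weak torsional springs}

\begin{proof}[Proof of Theorem \ref{thm:hinge}]
If $F\notin S_\delta$, then $\W^\kappa(F)\ge\kappa\W(F)\to\infty$. Now let $F\in S_\delta$, and put
\[
s_F=1-\frac{1-\det F}{2\rho(1-\rho)}\in[-1,1].
\]
There is one node per unit volume. By \eqref{eq:K}, a mechanism \eqref{eq:mech} whose macroscopic gradient has determinant $\det F$ has $s(n)=s_F$ at every node. Lemma \ref{lem:general} and Proposition \ref{prop:lam} therefore give $\W^\kappa(F)\le h(s_F)$ for every $\kappa$.

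Conversely, let $u$ be a competitor with average energy at most $h(s_F)+1$. Then $\E(u)\le C/\kappa$. Let $\theta(n)$ be the angle of $R_b^TR_{b'}$, where $b$ and $b'$ are the solids at $n$. We have
\[
|s(n)-\cos\theta(n)|\le C\big(|G_b-R_b|+|G_{b'}-R_{b'}|\big).
\]
This follows from bilinearity when the sum in parentheses is at most $1$, and otherwise from the fact that the left side is at most $2$. So \eqref{eq:bessel} gives $|\av s-\av{\cos\theta}|\le C\kappa^{-1/2}$.

By \eqref{eq:K}, $\cos\theta(n)$ is an affine function of $\det M(n)$. Proposition \ref{prop:stable} then gives $|\av{\cos\theta}-s_F|\le C\kappa^{-1/2}$. Finally, $\av{h(s)}\ge h(\av s)$ by Jensen's inequality. Since $h$ is continuous, $\liminf_{\kappa\to\infty}\W^\kappa(F)\ge h(s_F)$.
\end{proof}

\begin{remark}
Since $\W^1\le\W^\kappa\le\kappa\W^1$, the zero set of $\W^\kappa$ does not depend on $\kappa$. By the theorem it is $\{F\in S_\delta:h(s_F)=0\}$. For example, $h(s)=(\cos\theta_0-s)_+$ models stops that limit the hinge angles to $\theta_0$. Their only effect on the soft set is to raise the lower bound on $\det F$.
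\end{remark}

\section{Other three-dimensional frameworks}\label{sec:other}

Take a periodic bipartite net, and attach to each vertex the solid formed by the midpoints of its bonds. If the bonds at each vertex point to the corners of a regular polyhedron centered there, the resulting framework is balanced. The main examples are as follows.
\begin{itemize}
\item The body-centered cubic net gives Rotating Cubes with $\rho=1/2$.
\item The simple cubic net gives the \emph{perovskite} framework. Its solids are the octahedra $\{n\pm e_i/2: i=1,2,3\}$, $n\in\Z^3$, and we may take $\Lambda=2\Z^3$.
\item The cubic and hexagonal diamond nets give the tetrahedral frameworks of ideal high \emph{cristobalite} and \emph{tridymite}. The first is also called the pyrochlore lattice, and is the usual three-dimensional analogue of the Kagome lattice.
\end{itemize}
We prove the three parts of Theorem \ref{thm:crystal} in turn.
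\medskip

\noindent{\sc Bounds for every balanced framework.}
Let $u=Fx+\psi$. A node $x$ lies in two solids $b$ and $b'$, and $(x-c_b)+(x-c_{b'})=0$. So the contributions of $\psi(x)$ cancel in the sum over a period, and
\[
\sum_b\mu_bG_b(u)=\Big(\sum_b\mu_b\Big)F .
\]
This replaces the summation along lines in \cite{LK2}. By \eqref{eq:bessel}, $m_b\ge\mu_b\dist^2(G_b,\HH)$. Since $\dist^2(\cdot,\HH)$ is convex, Jensen's inequality gives the lower bound in (a).

For the upper bound, take $R,R'\in SO(3)$ and put $M=(R+R')/2$. On solids of the first color, set $u(x)=Mc_b+R(x-c_b)$. On solids of the second color, use $R'$ in place of $R$. The two definitions agree at each node, because $x-c_b=c_{b'}-x=(c_{b'}-c_b)/2$. This is a mechanism with macroscopic gradient $M$, so $\W_0=0$ on $K_{1/2}$. By Lemma \ref{lem:general} and Proposition \ref{prop:lam}, $\W_0=0$ on $S_0$. Now \eqref{eq:lip} completes the proof of (a).
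\medskip

\noindent{\sc Small strains.}
We recall a fact due to Horn \cite{Horn}. Let $\Sigma\subset\R^3$ be the tetrahedron with vertices
\[
v_0=(1,1,1),\quad v_1=(1,-1,-1),\quad v_2=(-1,1,-1),\quad v_3=(-1,-1,1).
\]
The rotation given by a unit quaternion $q$ has diagonal $\sum_jq_j^2v_j$. Hence the diagonals of rotations are exactly the points of $\Sigma$. Since each $\diag v_j$ is a rotation, the diagonal matrices in $\HH$ are exactly those with diagonal in $\Sigma$. The faces of $\Sigma$ through $v_0$ are given by $a_i+a_j-a_r\le1$, for $\{i,j,r\}=\{1,2,3\}$, and the fourth face by $a_1+a_2+a_3\ge-1$. As $\HH$ is invariant under left and right multiplication by $SO(3)$, it follows that
\begin{equation}\label{eq:horn}
\text{if }\det F\ge0,\qquad F\in\HH\iff\lambda_1+\lambda_2-\lambda_3\le1 .
\end{equation}

Suppose that $r=\dist(F,SO(3))<1$, and let $P$ be the nearest point to $F$ in $\HH$. Projection onto a convex set does not increase distances, so $\dist(P,SO(3))\le r$. Thus $\det P>0$, and the stretches of $P$ satisfy $\sum_i(1-\lambda_i)^2\le r^2$. If $\lambda_3<\lambda_1\lambda_2$, raising $\lambda_3$ to $\lambda_1\lambda_2$ moves $P$ into $S_0$. By \eqref{eq:horn}, the distance moved is at most $(1-\lambda_1)(1-\lambda_2)\le r^2/2$. Therefore
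\begin{equation}\label{eq:gap}
\dist(F,S_0)\le\dist(F,\HH)+\tfrac12\dist^2(F,SO(3)).
\end{equation}

Both $\HH$ and $\mathcal C$ are closed, convex and invariant under orthogonal conjugation. In particular, the nearest point in either set to a diagonal matrix is diagonal, since it is unique and hence fixed under conjugation by each $\diag(\pm1,\pm1,\pm1)$. Near $v_0$, the set $\Sigma$ coincides with $v_0+\{a:a_i+a_j\le a_r\}$, and this cone consists of the diagonal elements of $\mathcal C$. Diagonalizing $e$, we find that $\dist(I+te,\HH)=t\dist(e,\mathcal C)$ for small $t>0$. Together with (a) and \eqref{eq:gap}, this proves (b).
\medskip

\noindent{\sc The perovskite framework.}
We use the tilt system that Glazer \cite{Glazer} calls $a^+b^+c^+$, at finite angles. Given $R\in SO(3)$, put
\[
F=\diag(R_{11},R_{22},R_{33}),\qquad R_n=Q_nRQ_n,\qquad Q_n=\diag\big((-1)^{n_1},(-1)^{n_2},(-1)^{n_3}\big).
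\]
Then $R_n\in SO(3)$ and $(R_n+R_{n+e_i})e_i=2Fe_i$. So the rigid motions $x\mapsto Fn+R_n(x-n)$ of the octahedra agree at all shared nodes. They define a mechanism with macroscopic gradient $F$.

By Horn's result, $\W_0$ therefore vanishes at every diagonal element of $\HH$. The nearest point in $\HH$ to a diagonal matrix is diagonal, so \eqref{eq:lip} shows that the lower bound in (a) is attained at every diagonal $F$. The statement about principal stretches now follows from (a) and \eqref{eq:horn}. This proves (c).\qed

\begin{remark}
In the plane, the analogues of $S_0$ and $\HH$ are both the set of isotropic compressions. This is one way to see why the Kagome and Rotating Squares lattices have the same soft modes. In space the two sets differ, and the soft modes depend on the framework. For instance, $\diag(\frac34,\frac34,\frac12)$ is soft for perovskite, but it violates \eqref{eq:intro}. By Theorems \ref{thm:main} and \ref{thm:crystal}(a), Rotating Cubes has the smallest soft set of all balanced frameworks.
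\end{remark}

\appendix

\section{The spring energy is comparable to the misfit}\label{app:springs}

We prove \eqref{eq:comp} for the energy \eqref{eq:springs}, whose first term we call $E^{\rm spr}$. The change in length of each spring is at most $\sqrt{2m_b}$. If $\det G_b\le0$, then $|G_b-R_b|\ge1$, so $m_b\ge\mu_b$ by \eqref{eq:bessel}. This proves that $E_b\le Cm_b$.

For the other inequality, let $m_b'$ be the misfit with $O(3)$ in place of $SO(3)$. We claim that $m_b'\le CE^{\rm spr}$. Normalize $u$ to have mean zero on $b$. For large $u$, both sides are comparable to $\sum_{x\in b}|u(x)|^2$. Both sides are continuous and vanish exactly when $u$ is an isometry. By compactness, it therefore suffices to treat the case where $m_b'$ is small.

After composing with an isometry, $u=x+w$, where $|w|^2:=\sum_x|w(x)|^2=m_b'$ and $w$ is orthogonal to the infinitesimal rigid motions. Then
\[
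E^{\rm spr}=\sum_{\{x,x'\}\subset b}\frac{\big((w(x)-w(x'))\cdot(x-x')\big)^2}{|x-x'|^2}+O(|w|^3).
\]
The complete graph on a set of points that affinely spans $\R^3$ is infinitesimally rigid. So the quadratic term is at least $|w|^2/C$, and the claim follows.

If an optimal isometry preserves orientation, then $m_b=m_b'$ and we are done. Otherwise we use $m_b\le C(1+m_b')$. If $m_b'\ge\mu_b$, this gives $m_b\le CE^{\rm spr}$. If $m_b'<\mu_b$, Bessel's inequality places $G_b$ at distance less than $1$ from an orthogonal matrix of determinant $-1$. Then $\det G_b<0$, so $E_b\ge1/\eta$, and again $m_b\le CE_b$.

\section{Proof of Lemma \ref{lem:trunc}}\label{app:trunc}

Put $g=|\Delta\psi|$ and $g_A=g\,\mathbf 1_{\{g>A\}}$. Let $Q_r(n)=n+\{-r,\dots,r\}^3$, and let $\mathcal Mg(n)$ be the supremum over $r\ge0$ of the mean of $g$ on $Q_r(n)$. The set $Z=\{\mathcal Mg\le2A\}$ is $N$-periodic.

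By the discrete $L^1$ Poincar\'e inequality, the mean oscillation of $\psi$ on $Q_r(n)$ is at most $Cr\,\mathcal Mg(n)$. Summing over dyadic radii shows that $\psi(n)$ is within $Cr\,\mathcal Mg(n)$ of the mean of $\psi$ on $Q_r(n)$. If $r=|n-n'|_\infty$, then $Q_r(n')\subset Q_{2r}(n)$. Comparing the means on these two cubes gives
\[
|\psi(n)-\psi(n')|\le C|n-n'|\big(\mathcal Mg(n)+\mathcal Mg(n')\big).
\]
So $\psi$ is $C_1A$-Lipschitz on $Z$, with $C_1$ an absolute constant. If $Z$ is empty, take $\psi'=0$. Otherwise, define each component of $\psi'$ by
\[
(\psi')^{a}(n)=\inf_{n'\in Z}\big(\psi^a(n')+C_1A|n-n'|\big).
\]
Then $\psi'$ is $N$-periodic, agrees with $\psi$ on $Z$, and satisfies $|\Delta\psi'|\le CA$.

Outside $Z$ we have $\mathcal Mg_A>A$, since $\mathcal Mg\le A+\mathcal Mg_A$. The Hardy--Littlewood inequality on $\ell^2(\Z^3)$ passes to means of periodic functions, with the same constant. Hence the complement of $Z$ has density at most $CA^{-2}\av{g_A^2}$. We have $\Delta\psi'(n)=\Delta\psi(n)$ unless $n$ or one of the $n+e_i$ lies outside $Z$, and we always have $|\Delta\psi-\Delta\psi'|\le g_A+CA$. Therefore $\av{|\Delta\psi-\Delta\psi'|^2}\le C\av{g_A^2}$.\qed

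\end{document}
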